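# String interactions of arbitrary order on the pp-wave background

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the light-cone three-string vertex of type IIB theory on the maximally supersymmetric pp-wave, allowing prefactors of arbitrary order. Up to local unitary transformations, the Spradlin–Volovich vertex is the only supersymmetric one below order eight. With a $Z_2$-even vacuum, $Z_2$-even interactions first appear at order ten, and there are infinitely many of them. For world-sheet spin up to four we classify the vertices at all orders. Unlike the $Z_2$-even vertices known so far, each of them has non-zero amplitudes between physical states of equal energy.

## 1 Introduction

Type IIB string theory on the maximally supersymmetric pp-wave is free on the light-cone world-sheet [1] and describes a sector of $\mathcal N=4$ Yang–Mills theory [2]. Its cubic interaction consists of a kinematical overlap and a prefactor, which is constrained by supersymmetry. The first solution of these constraints, which we call SV, was found by Spradlin and Volovich and completed by Pankiewicz and Stefański [3].

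Chu, Khoze, Petrini, Russo and Tanzini [4] drew attention to the $Z_2$ symmetry that exchanges the two transverse $SO(4)$ groups. If the true vacuum $|{\rm v}\rangle$ is even, the SV vertex is odd. They proposed a zero-mode structure for an even vertex, which was extended to a full overlap $|V\rangle$ in [5].

Two supersymmetric completions of $|V\rangle$ followed. One [6] is again the SV vertex [7]. The other [8] is even, but it is the free Hamiltonian acting on $|V\rangle$, so it vanishes whenever energy is conserved. The holographic vertices of [9,10] are SV plus terms of this second kind. The most complete result we know is that of Kishimoto and Moriyama [11]. They took the cubic supercharges to be linear in the bosonic constituents of the prefactor, and found SV together with four solutions of the second kind.

Two questions remain once that ansatz is dropped. Is there an even vertex, as sought in [4], with non-zero energy-conserving amplitudes? And what is the full space of solutions, a question raised in [10]?

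Here we allow arbitrary polynomials in the usual constituents and their world-sheet derivatives. The *order* counts one for each bosonic constituent and two for each further derivative, so the known vertices have order two. We call a vertex *removable* if it comes from a local unitary transformation of the free theory. Parities always refer to an even vacuum. Modulo removable vertices, we prove the following.

1. Below order twelve there are exactly five vertices: SV, two odd ones of order eight, and two even ones of order ten.
2. For world-sheet spin $|j|\le4$, the vertices of all orders are given by Eqs. (13) and (14). This includes the scalar case $j=0$, to which SV belongs.
3. The lowest even scalar vertex has order sixteen. It is the product of the sixteen dynamical supercharges acting on $|V\rangle$. There is a new even scalar vertex at every higher even order.
4. Every non-removable vertex has a non-zero energy-conserving amplitude between level-matched states.

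Several of our tools are borrowed. The description of prefactors by spin fields comes from matrix string theory [12]. The use of superalgebra cohomology for deformations, and the distinction between short multiplets and full superspace integrals, are familiar from field theory [13]. The form-factor view of the vertex is taken from [14].

Section 2 defines the prefactors, solves the constraints and examines the amplitudes. Section 3 discusses the consequences and what is left open.

## 2 The cubic vertex at arbitrary order

### 2.1 The prefactors and the $Z_2$ symmetry

We set $\mu=1$ and take $\alpha_1,\alpha_2>0$ and $\alpha_3=-\alpha_1-\alpha_2$. The free generators, summed over the three strings, obey [8]

$$\{Q_{\dot a},Q_{\dot b}\}=2\delta_{\dot a\dot b}P_+,\qquad \{\tilde Q_{\dot a},\tilde Q_{\dot b}\}=2\delta_{\dot a\dot b}P_-,\qquad \{Q_{\dot a},\tilde Q_{\dot b}\}=J_{\dot a\dot b}.\tag{1}$$

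Here $J$ is an antisymmetric matrix of $SO(4)\times SO(4)$ generators. The central elements are $P_\pm=H_2\pm T$, where $T$ vanishes on level-matched states. The creation operators of the mode $A=(r,m)$ have $P_\pm$ eigenvalues $z_A^{\pm1}$, with

$$z_A=w_A^2=\frac{m+\sqrt{m^2+\alpha_r^2}}{\alpha_r},\qquad p_A=\tfrac12(z_A-z_A^{-1})=\frac m{\alpha_r}.$$

Let $K,\tilde K,Y,Z$ be the constituents of [6], which are linear in creation operators, and let $\nu^2=-2\alpha_1\alpha_2\alpha_3/\alpha'$. We define

$$K_{1/2}=K/\nu,\qquad K_{-1/2}=\tilde K/\nu,\qquad Y_0=e^{-i\pi/4}(Y+iZ),$$

$$K_{s\pm1}=[P_\pm,K_s],\qquad Y_{n\pm1}=[P_\pm,Y_n].$$

Introduce commuting spinors $\lambda,\tilde\lambda$ in the $\mathbf 8_c$. Put $q=\lambda\cdot Q$ and $\Lambda^{Ia}=\gamma^I_{a\dot a}\lambda^{\dot a}$, so that $\Lambda\Lambda^T=\Lambda^T\Lambda=\lambda^2$, and likewise with tildes. With $\Pi=\gamma^1\gamma^2\gamma^3\gamma^4$ we have

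$$\begin{aligned}
[q,K_s]&=\Lambda Y_{s+1/2},&\{q,Y_n\}&=\Lambda^TK_{n+1/2},&q|V\rangle&=K_{1/2}\cdot\Lambda Y_0|V\rangle,\\
[\tilde q,K_s]&=i\tilde\Lambda\Pi Y_{s-1/2},&\{\tilde q,Y_n\}&=-i\Pi\tilde\Lambda^TK_{n-1/2},&\tilde q|V\rangle&=iK_{-1/2}\cdot\tilde\Lambda\Pi Y_0|V\rangle.
\end{aligned}\tag{2}$$

The relations involving only $K_{\pm1/2}$ and $Y_0$ are Eqs. (3.13)–(3.17) of [6]. They give $[P_+,K_{-1/2}]=K_{1/2}$, so the definitions are consistent. The other relations follow by commuting with $P_\pm$. Applying $q$ or $\tilde q$ twice gives

$$P_\pm|V\rangle=\big(K_{\pm1/2}^2\pm Y_{\pm1}\cdot Y_0\big)|V\rangle .\tag{3}$$

Our space $\mathcal P$ consists of all kets $F(K_s,Y_n)|V\rangle$ with $F$ a polynomial, and we identify such a ket with $F$. The $K_s$ and $Y_n$ generate the smallest algebra of prefactors that contains $K,\tilde K,Y,Z$ and is closed under (1). The generators $P^I,J^{+I},Q^+,\bar Q^+$ annihilate $|V\rangle$ and commute with $K,\tilde K,Y,Z$. Their span is stable under commutation with $P_\pm$, so they annihilate all of $\mathcal P$.

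We give $K_s$ order $2|s|$ and spin $s$, and $Y_n$ order $2|n|$ and spin $n$. There are finitely many monomials of each order.

Each term of a supercharge changes the order by $\pm1$. To describe the terms that raise it, set

$$\theta=Y_0+\partial_{Y_0},\qquad\tilde\theta=i\Pi(Y_0-\partial_{Y_0}),\qquad \tilde K_s=K_{-s},\qquad\tilde Y_n=i\Pi Y_{-n}\qquad(s,n>0).$$

The operators $\theta$ and $\tilde\theta$ generate two anticommuting Clifford algebras. Hence $\mathcal P=L\otimes R$, where $L=\mathbb C[K_{s>0},Y_{n>0}]\otimes L_0$ and $R$ is its tilded copy. The Clifford module $L_0$ has a basis $\Sigma^I,\Sigma^{\dot a}$ with

$$\theta^a\Sigma^I=\gamma^I_{a\dot a}\Sigma^{\dot a},\qquad\theta^a\Sigma^{\dot a}=\gamma^I_{a\dot a}\Sigma^I .$$

We call the order within $L$ or $R$ the *level*. By (2), the raising part of $q$ acts on $L$ alone:

$$q_0=\sum_{s>0}\Lambda Y_{s+1/2}\cdot\partial_{K_s}+\sum_{n>0}\Lambda^TK_{n+1/2}\cdot\partial_{Y_n}+K_{1/2}\cdot\Lambda\theta .\tag{4}$$

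The raising part $\tilde q_0$ is the same expression on $R$. Both are covariant under Spin(8), acting on $L$ and $R$ in the evident way.

The $Z_2$ symmetry is induced by an element $\zeta\in{\rm Spin}(8)$ that commutes with $\Pi$ and has determinant $-1$ on each of its eigenspaces [4]. With an even vacuum, $|V\rangle$ is even. The actions of $Z_2$ and $\zeta$ on $L\otimes R$ transform all the variables in the same way, so they differ by a constant. To find it, consider the product of the four components of $Y_0$ with $\Pi=-1$. This is $Z_2$-odd. It is also the unique state of order zero killed by $\theta+i\tilde\theta$, and hence a Spin(8) singlet. Therefore

$$Z_2=-\zeta\quad\text{on }L\otimes R.\tag{5}$$

### 2.2 Matrix elements and level matching

In a suitable basis for the fermionic oscillators,

$$K_s=\sum_A\kappa_Az_A^s\,a_A^\dagger,\qquad Y_n=\sum_A\kappa_Az_A^n\,b_A^\dagger .$$

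Write $|V\rangle=e^\Delta|{\rm v}\rangle$, with $\Delta$ quadratic in creation operators. Eq. (3) fixes every term of $\Delta$ with $z_A+z_B\ne0$:

$$\Delta=\sum_{A,B}\kappa_A\kappa_B\,\frac{w_Aw_B\,a_A^\dagger\cdot a_B^\dagger+z_A\,b_A^\dagger\cdot b_B^\dagger}{z_A+z_B}.\tag{6}$$

This is the known factorization of the Neumann matrices [15].

We will need that $\kappa_A\neq0$ for all modes of string 1, and for the modes of string 3 with $\alpha_1p_A\notin\mathbb Z$. Suppose $\kappa_A=0$. Then $|V\rangle$ is killed by $a_A$ minus a combination of the $a_B^\dagger$ with $z_B=-z_A$. This operator must commute with the overlap conditions, so its plane-wave profiles on strings 1 and 2 must agree with its profile on string 3. In the first case the profile on string 2 is zero, and in the second case the profile on string 1 is zero. Either way all three profiles vanish, which is a contradiction. It also follows that the $K_s,Y_n$ are linearly independent.

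The matrix element of $F$ with $k$ oscillators is $\prod_i\kappa_i$ times a function $f_k(w_1,\dots,w_k)$ that does not depend on the $\alpha_r$. To obtain $f_k$, replace $\kappa_ia_i^\dagger$ and $\kappa_ib_i^\dagger$ in $Fe^\Delta$ by polarizations $\epsilon_i$ and $\eta_i$, and keep the multilinear part.

Under this replacement the degree-$k$ part $F_k$ of $F$ becomes a graded-symmetric Laurent polynomial, odd in each bosonic $w_i$ and even in each fermionic one. Every such Laurent polynomial arises. Each factor of $\Delta$ supplies a contraction

$$c(i,j)=\frac{2w_iw_j\,\epsilon_i\cdot\epsilon_j}{z_i+z_j}\qquad\text{or}\qquad\frac{z_i-z_j}{z_i+z_j}\,\eta_i\cdot\eta_j .$$

The operator $T$ multiplies $f_k$ by $\sum p_i$. On polynomials, $T$ is a derivation plus multiplication by the quadratic $\tau=T\cdot1$. It is injective, since $\tau$ contains $K_{1/2}^2$.

The superalgebra is required to hold only between level-matched states. We therefore first show that, at any fixed $\alpha_r$,

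$$F\text{ vanishes on all level-matched states}\iff F\in T\mathcal P.\tag{7}$$

The implication from right to left is clear. For the other, put all the oscillators on string 1.

For $k\ge3$ the hypersurface $X_k=\{\sum p_i=0\}$ in $z$-space is irreducible and reduced. Indeed, its equation is $z_1^2+hz_1-1=0$ with $h=2\sum_{i>1}p_i$. If $h^2+4$ were a square $u^2$, then $u\pm h$ would be monomials, whereas $h$ has at least four terms. Now $X_k$ is a finite cover of a hyperplane in $p$-space, and the quantized momenta are Zariski dense in that hyperplane. So $f_k$ vanishes on $X_k$.

Let $F_k$ be the non-zero part of lowest degree, so that $f_k=F_k$. The case $k=0$ is excluded, because $F_0$ is the vacuum matrix element. In the other cases we can arrange that $F_k$ is divisible by $\sum p_i$.

- For $k\geq3$ this has just been shown.
- For $k=1$, multiply $f_3$ by $z_2+z_3$ and restrict to the curves $z_1=\pm1$, $z_2+z_3=0$ in $X_3$. This gives $F_1=0$ at $z_1=\pm1$.
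- For $k=2$, use $c(1,2)=\tau(1,2)/(p_1+p_2)$. The pole of $f_4$ on $X_4$ at $p_1+p_2=0$ gives $F_2(1,2)\tau(3,4)=\tau(1,2)F_2(3,4)$ whenever $p_1+p_2=p_3+p_4=0$. So $F_2$ is a constant multiple of $\tau$ on the reduced curve $p_1+p_2=0$. We subtract that multiple of $T\cdot 1$.

Writing $F_k=(\sum p_i)U_k$ and subtracting $TU_k$ now removes $F_k$ and changes only terms of higher degree. The order of a Laurent polynomial is its largest degree in $t$ under the scalings $w_i\to t^{\pm1}w_i$. Multiplication by $\sum p_i$ raises each of these degrees by exactly two. The order of $F$ therefore stays bounded during the subtractions. Bounded order implies bounded degree, so the procedure ends, and (7) follows.

### 2.3 The dynamical constraints

Put $D=q+\tilde q$, and collect the cubic supercharges into $\chi=\lambda\cdot|Q_3\rangle+\tilde\lambda\cdot|\tilde Q_3\rangle$. From now on, $\mathcal P$-valued polynomials in $\lambda,\tilde\lambda$ are taken to be $SO(4)\times SO(4)$ invariant. On such polynomials

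$$D^2=\lambda^2P_++\tilde\lambda^2P_- .$$

The $J$ term drops out because invariance turns it into a rotation of $(\lambda,\tilde\lambda)$, which vanishes by the Jacobi identity $[D^2,D]=0$.

By (7), the superalgebra at first order in $g_s$ is equivalent to

$$D\chi=(\lambda^2+\tilde\lambda^2)H_3+T\omega\tag{8}$$

for some $\omega$ quadratic in $\lambda,\tilde\lambda$. The removable solutions are $\chi=DW+T\xi$. They have $H_3=H_2W$ modulo $T\mathcal P$, and the vertex of [8] is the case $W=1$. Let $\mathcal V$ be the space of solutions modulo removable ones.

We claim that $\mathcal V$ is the second cohomology of $D$ on the complex

$$\mathcal C=(\mathcal P\otimes\mathcal A\otimes\tilde{\mathcal A})^{\rm inv},\qquad\mathcal A=\mathbb C[\lambda]/(\lambda^2).$$

Let $\omega$ be a cocycle, so that $D\omega=\lambda^2\alpha+\tilde\lambda^2\beta$. Applying $D$ again shows that, for some $H_3$,

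$$D\alpha=P_+\omega+2\tilde\lambda^2H_3,\qquad D\beta=P_-\omega-2\lambda^2H_3.\tag{9}$$

Then $\chi=(\alpha-\beta)/2$ solves (8). Changing $\omega$ by $D\xi+\lambda^2u+\tilde\lambda^2v$ changes $\chi$ by the removable term $T\xi+D(u-v)/2$.

Conversely, apply $D$ to (8). Since $T$ is injective, $\omega$ is a cocycle. Comparing the coefficients of $\lambda^2$ and $\tilde\lambda^2$ gives $P_+\chi=DH_3+T\alpha$ and $P_-\chi=DH_3+T\beta$, so $\chi=(\alpha-\beta)/2$. Finally, a removable $\chi$ has $\omega=D\xi$ in $\mathcal C$. This proves the claim.

If $\lambda$ and $\tilde\lambda$ are given spins $-\frac12$ and $+\frac12$, then $D$ preserves the spin. So $\mathcal V=\bigoplus_j\mathcal V_j$, where $j$ is the spin of $H_3$ in (9). Invariance under $-1\in SO(4)\times SO(4)$ makes $j$ an integer.

### 2.4 The left-moving cohomology

We first compute the cohomology of $q_0$ on $L\otimes\mathcal A$. In this subsection $Q$ and $q$ denote the operators (4), and $q^2=\lambda^2P$. The operator $P$ is a derivation plus $K_{1/2}^2+Y_1\cdot\theta$. It is injective, because its term $K_{1/2}^2$ is the only one that raises the number of bosons.

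From (4) we find

$$q(\lambda^{\dot a}\Sigma^{\dot a})=\lambda^2\,K_{1/2}^I\Sigma^I .$$

This identity allows us to enlarge $L$ to $\hat L=L\oplus\mathbb C\Omega$, where $\Omega$ is an auxiliary singlet of level $-1$ with

$$Q_{\dot a}\Omega=\Sigma^{\dot a},\qquad P\Omega=K^I_{1/2}\Sigma^I .$$

The operator $P$ remains injective. The key fact is that

$$M=\hat L/P\hat L\ \text{ is a free module over the exterior algebra of the eight }Q_{\dot a}.\tag{10}$$

To prove it, we first show that $\ker q={\rm im}\,q$ on $M$ for every numerical $\lambda\ne0$. Suppose $\lambda^2\neq0$. Then $q$ is injective on $\hat L$, so $qx=Py$ implies $x=qy/\lambda^2$.

Suppose instead that $\lambda^2=0$. Then $\Lambda=\sum_{k=1}^4e_kf_k^T$, where the $e_k$ and the $f_k$ span maximal isotropic subspaces. Let $e_k^*,f_k^*$ be dual isotropic bases. For $s,n>0$, Eq. (4) pairs the variables as

$$e_k^*\cdot K_s\mapsto f_k\cdot Y_{s+1/2},\qquad f_k^*\cdot Y_n\mapsto e_k\cdot K_{n+1/2},$$

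and these pairs drop out of the cohomology. What remains is the Koszul complex $\mathbb C[e_k\cdot K_{1/2}]\otimes L_0$ with differential $\sum_k(e_k\cdot K_{1/2})(f_k\cdot\theta)$. Its cohomology is spanned by the one state of $L_0$ killed by all the $f_k\cdot\theta$, namely $\lambda^{\dot a}\Sigma^{\dot a}=q\Omega$. So $q$ has no cohomology on $\hat L$. By the long exact sequence for multiplication by $P$, it has none on $M$.

Freeness now follows from a graded form of Dade's lemma [16], whose proof we recall. Consider a graded module over the exterior algebra on $n$ generators, bounded below and finite-dimensional in each degree. Assume that every non-zero linear combination of the generators acts without cohomology. It suffices to show that $Q_1\cdots Q_n$ is injective on the lowest piece $M_{\min}$. That piece then generates a free submodule, the quotient satisfies the same assumptions, and one repeats. The case $n=1$ is immediate.

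For $n=2$, let $X\subset M_{\min}$ be the kernel of $Q_1Q_2$. If $x\in X$, then $Q_2x=Q_1y$ for a unique $y\in M_{\min}$, and $y\in X$. If $X\neq0$, the map $x\mapsto y$ has an eigenvector. It satisfies $(Q_2-cQ_1)x=0$, which is impossible in the lowest degree.

For $n>2$, induction makes the module free over the algebra generated by $aQ_1+bQ_2,Q_3,\dots,Q_n$, for each $(a,b)\neq0$. The case $n=2$ then applies to $Q_3\cdots Q_nM$, whose lowest piece is a copy of $M_{\min}$. This proves (10).

Let $G=\hat L/\sum_{\dot a} Q_{\dot a}\hat L$ be the space of generators. Let $x$ count the level, and take $g\in{\rm Spin}(8)$. Then (10) gives

$$\det{}_c(1+xg)\,{\rm ch}\,G=(1-x^2)\left[x^{-1}+({\rm tr}_vg+{\rm tr}_cg)\prod_{n\ge1}\frac{\det_s(1+x^{2n}g)}{\det_v(1-x^{2n-1}g)}\right].\tag{11}$$

Expanding, we find $G_{-1}=\mathbf 1$, $G_0=\mathbf 8_v$ and $G_1=\mathbf{35}_v$. The last two are represented by $\Sigma^I$ and by the symmetric traceless part of $K_{1/2}^I\Sigma^J$.

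We can now read off the cohomology. For $E=L$ or $\hat L$, the injectivity of $P$ shows that $qw=\lambda^2h$ is equivalent to $qh=Pw$. Changing $w$ by $q\xi+\lambda^2u$ changes $h$ by $P\xi+qu$, and conversely. Therefore

$$H^0(E\otimes\mathcal A)=0,\qquad H^{n+1}(E\otimes\mathcal A)\cong H^n\big(E/PE\otimes\mathbb C[\lambda]\big).$$

For $\hat L$ the complex on the right is a Koszul complex, by (10). Its only cohomology is $Q^8G$ in degree zero, where $Q^8=Q_1\cdots Q_8$.

Now use the long exact sequence of $0\to L\to\hat L\to\mathbb C\Omega\to0$. The map from $H^1(\hat L\otimes\mathcal A)$ to $\mathcal A_1\Omega$ vanishes, since the levels differ. The connecting map is multiplication by $\lambda^{\dot a}\Sigma^{\dot a}$. We obtain

$$H^0=0,\qquad H^1\cong I=\mathbb C\,K^I_{1/2}\Sigma^I\oplus Q^8G,\qquad H^{n+1}=\mathcal A_n\,\lambda^{\dot a}\Sigma^{\dot a}\quad(n\ge1).\tag{12}$$

Here $I\subset L/PL$. Its first term has level one, and $I_d=Q^8G_{d-8}$ for $d\geq7$.

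The Jacobi–Riemann identity between the level-one $so(8)$ characters reads

$$\prod_{n\geq1}\det{}_c(1+x^{2n-1}g)-\prod_{n\geq1}\det{}_v(1-x^{2n-1}g)=x({\rm tr}_vg+{\rm tr}_cg)\prod_{n\geq1}\det{}_s(1+x^{2n}g).$$

Inserting it in (11) gives

$${\rm ch}\,I=x+x^7(1-x^2)\,\frac{\prod_{n\ge2}\det_c(1+x^{2n-1}g)}{\prod_{n\ge1}\det_v(1-x^{2n-1}g)}=x+x^7+\mathbf 8_v\,x^8+\mathbf{35}_v\,x^9+\cdots.\tag{13}$$

### 2.5 The supersymmetric Hamiltonians $H_3$

Define the *weight* on $\mathcal C$ as the order minus the degree in $\lambda,\tilde\lambda$. The operator $D_0=q_0+\tilde q_0$ preserves the weight, and $D-D_0$ lowers it. In each degree the weight is bounded below.

The cohomology of $D_0$ is the invariant part of the tensor product of two copies of (12). It has the following structure.

- It vanishes in degrees zero and one.
- In degree two it is $\bigoplus(I_d\otimes I_{d'})^{\rm inv}$, with spin $j=(d-d')/2$.
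- In degree three and spin $j$ it is $(I_{2|j|}\otimes\mathbf 8_c)^{\rm inv}$.

Take a $D$-cocycle of degree two. If its top-weight part is $D_0$-exact, we can lower its weight by a coboundary. So every non-zero class has a representative whose top part is non-trivial for $D_0$. Such a representative cannot be $D$-exact, because $D_0$ has no cohomology in degree one.

Conversely, let $\omega$ be a $D_0$-cocycle of degree two. The top part of $D\omega$ is $D_0$-closed. If it is exact, we cancel it by a correction to $\omega$ of lower weight, and continue. This takes finitely many steps, and the only obstructions lie in the degree-three cohomology.

For $|j|\le3$ there is no obstruction, since $I_0=I_2=I_4=I_6=0$. For $|j|=4$ there is none either, since $\mathbf 8_v\otimes\mathbf 8_c$ contains no $SO(4)\times SO(4)$ singlet. Taking leading terms therefore gives

$${\rm gr}\,\mathcal V_j\;\subseteq\bigoplus_{d-d'=2j}(I_d\otimes I_{d'})^{\rm inv},\qquad\text{with equality for }|j|\le4.\tag{14}$$

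For any $j$, the codimension is at most $\dim(I_{2|j|}\otimes\mathbf 8_c)^{\rm inv}$.

By (9), the element of $I_d\otimes I_{d'}$ is, up to a non-zero constant, the leading term of $H_3$ in $L/PL\otimes R/\tilde PR$. Its order $d+d'$ cannot be lowered by adding a removable vertex. Such an addition has the form $P_+u+P_-v$, and we claim that its leading term lies in $PL\otimes R+L\otimes\tilde PR$. If the leading terms of $P_+u$ and $P_-v$ cancel, then $(u,v)=(\tilde Pw,-Pw)$ at top order. Subtracting $(P_-w,-P_+w)$ lowers the order of $u$ and $v$ without changing the sum, and the claim follows by induction. In particular, a vertex is removable exactly when $H_3\in P_+\mathcal P+P_-\mathcal P$.

Using (5) and (13), we can list the first vertices.

| $(d,d')$ | order | spin | $Z_2$-odd | $Z_2$-even |
|---|---|---|---|---|
| $(1,1)$ | 2 | 0 | 1 | 0 |
| $(7,1),(1,7)$ | 8 | $\pm3$ | 2 | 0 |
| $(9,1),(1,9)$ | 10 | $\pm4$ | 0 | 2 |
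| $(7,7)$ | 14 | 0 | 1 | 0 |
| $(8,8)$ | 16 | 0 | 1 | 1 |
| $(9,9)$ | 18 | 0 | 3 | 1 |

The table is complete below order twelve for all spins, and below order twenty for scalars.

The first line is SV, since that vertex has a non-zero leading term of type $(1,1)$. As a check, $\omega=\lambda^{\dot a}\Sigma^{\dot a}\otimes\tilde\lambda^{\dot b}\tilde\Sigma^{\dot b}$ is already a $D$-cocycle. Eq. (9) then gives $H_3\propto(K^I_{1/2}K^J_{-1/2}+{\rm const}\,\delta^{IJ})\Sigma^I\tilde\Sigma^J$, which is the form found in [6].

The lowest even vertices come from the $SO(4)\times SO(4)$ singlet in the $\mathbf{35}_v$, which is odd under $\zeta$. Their leading terms are

$$Q^8\big(K^i_{1/2}\Sigma^i-K^{i'}_{1/2}\Sigma^{i'}\big)\otimes\tilde K^J_{1/2}\tilde\Sigma^J$$

and its mirror image. Here $i$ and $i'$ run over the two groups of four directions.

The vertices with $d,d'\geq8$ exist for every spin and can be written in closed form. We work modulo $T\mathcal P$ and set $S=(Q+i\tilde Q)/\sqrt2$ and $\bar S=(Q-i\tilde Q)/\sqrt2$. Dropping the dots on indices, the algebra becomes

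$$\{S_a,S_b\}=\{\bar S_a,\bar S_b\}=0,\qquad\{S_a,\bar S_b\}=2\delta_{ab}H_2-iJ_{ab}.$$

Define $S^7_b$ by $S_aS^7_b=\delta_{ab}S^8$. For any singlet $\Phi\in\mathcal P$, we claim that a solution is

$$|H_3\rangle=S^8\bar S^8|\Phi\rangle,\qquad|S_{3a}\rangle=0,\qquad|\bar S_{3a}\rangle=2S_a^7\bar S^8|\Phi\rangle.\tag{15}$$

The construction parallels Gorelik's for invariants of Lie superalgebras [17].

Put $X=\bar S^8\Phi$, which is a singlet killed by every $\bar S_a$. The only constraint that is not immediate is

$$Z_{ab}\equiv(\bar S_aS_b^7+\bar S_bS_a^7)X=0 .$$

It is enough to check this in the module freely generated from $X$ by the $S_a$ and $H_2$. In that module, an element of degree less than eight in $S$ vanishes if all the $S_c$ kill it. From $S_c\bar S_aS^8X=2\delta_{ca}H_2S^8X$ we get $\bar S_aS^8X=2H_2S^7_aX$. It follows that

$$S_cZ_{ab}=-i\big([J_{ca},S_b^7]+[J_{cb},S_a^7]\big)X.$$

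Since $S^7_a$ rotates like $\bar S_a$, this vanishes by the Jacobi identity for $S_c,\bar S_a,\bar S_b$. Hence $Z_{ab}=0$.

The vertex (15) has the parity of $\Phi$. It also has the spin of $\Phi$, modulo removable terms. To see this, set $P_\pm=0$ and consider the module freely generated from a singlet by all sixteen supercharges. The leading term of an invariant vector must be the product of all sixteen. The invariant vector is therefore unique up to scale, and has spin zero.

The leading term of (15) is proportional to $Q^8\otimes\tilde Q^8$ acting on the leading term of $\Phi$. So (15) realizes all of $(I_d\otimes I_{d'})^{\rm inv}$ for $d,d'\geq8$. In particular, *every scalar vertex is equivalent to a combination of SV, one odd vertex of order fourteen, and vertices of the form (15).*

The simplest choice is $\Phi=|V\rangle$, the overlap built on the zero-mode structure of [4]. It is killed by $\theta+i\Pi\tilde\theta$. It therefore intertwines the irreducible Clifford modules $R_0^*$ and $L_0$, and is invertible as a matrix. Being a singlet, it has no block mixing $\mathbf 8_v$ with $\mathbf 8_c$, so its component in $G_0\otimes G_0=\mathbf 8_v\otimes\mathbf 8_v$ is non-zero. Hence

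$$|H_3\rangle^{\rm even}=S_1\cdots S_8\,\bar S_1\cdots\bar S_8\,|V\rangle\tag{16}$$

is not removable. It is the unique even scalar vertex of lowest order.

More generally, (13) shows that $I_d$ contains the harmonic polynomials of degree $d-7$ on $\mathbb R^8$. For $d\ge8$, those depending only on the first four coordinates form a representation that $\zeta$ maps to an inequivalent one. Thus $I_d\otimes I_d$ contains two singlets exchanged by $\zeta$. There is therefore an even scalar vertex at every order $2d\geq16$.

### 2.6 Consequences for energy-conserving amplitudes

The relations (2) do not contain the $\alpha_r$, so a solution with constant coefficients is a solution for all $\alpha_r$. We show that if such a vertex is not removable, then for some $\alpha_r$ it has a non-zero matrix element between level-matched states with $H_2=0$. Assume that all these matrix elements vanish.

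First we pass to continuous momenta. Leave string 2 in its vacuum, and put a set $U$ of oscillators on string 1 (with $z>0$) and a set $W$ on string 3 (with $z<0$). The conditions on the state are

$$\sum_Up_i=0,\qquad\sum_Wp_i=0,\qquad\sum_{U\cup W}(z_i+z_i^{-1})=0.\tag{17}$$

Consider a real solution in which $W$ has at least three elements, with distinct $z_i$. Near it, the last two equations can be solved for any two of the variables in $W$.

For large $\alpha_1$, approximate the momenta in $U$ by points of $\mathbb Z/\alpha_1$ with zero sum. Readjust $W$ so that (17) holds and $\alpha_1p_i\notin\mathbb Z$ for $i\in W$. For $|\alpha_3|\gg\alpha_1$, approximate the momenta in $W$ by points of $\mathbb Z/\alpha_3$ with zero sum. A small relative change of $\alpha_3$ restores energy conservation. The resulting states are physical and have all $\kappa_i\ne0$. By continuity, $f_k$ vanishes on all such real solutions of (17), away from its poles.

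Next we remove the separate level-matching conditions. Take real $z_i$ with distinct moduli that satisfy only

$$\sum z_i=\sum z_i^{-1}=0.\tag{18}$$

Append two pairs of bosons at $(z,-z)$ and $(z',-z')$. We can choose $z,z'>0$, with new and distinct moduli, so that (17) holds. By varying $W$ we can approach this point through solutions of (17) that avoid the poles. The coefficient of the product of the two spectator poles in $f_{k+4}$ is a non-zero multiple of $f_k$. So $f_k$ vanishes at these solutions of (18) as well.

Finally we isolate the leading term of $H_3$. Take three groups of oscillators:

- a first group with $z_i=tx_i$ and $\sum x_i=0$;
- a second group with $z_j^{-1}=ty_j$ and $\sum y_j=0$;
- any number of fermions at fixed $z$.

The first two groups have at least three elements each. Corrections of order $1/t$ to the $x_i$ and $y_j$ enforce (18).

As $t\to\infty$, bosonic contractions between different groups tend to zero and fermionic ones tend to $\pm\eta_i\cdot\eta_j$. Let $\eta$ be the sum of the fermionic polarizations in the first group. The identity

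$$e^{\eta\cdot\theta}\phi(Y_0)=e^{\eta\cdot Y_0}\phi(Y_0+\eta)$$

accounts for the contractions of that group with the others, and for its contribution to $Y_0$. For $a\in L$ we accordingly define the $L_0$-valued chiral amplitude

$$g[a](x)=\text{multilinear part of }\;e^{\Delta+\eta\cdot\theta}\,a .$$

We define $\tilde g$ on $R$ in the same way.

The leading power of $t$ in $f$ is then $g\otimes\tilde g$ applied to the leading term of $H_3$. It is evaluated with $Y_0$ equal to the sum of the polarizations of the third group, and multiplied by the invertible factor $e^\Delta$ of that group. Since the third group is arbitrary, $g\otimes\tilde g$ annihilates the leading term on $\sum x_i=\sum y_j=0$. Different pairs $(d,d')$ are separated by homogeneity.

It remains to show that $g$, restricted to the hyperplanes $\sum x_i=0$ with $k\geq3$, is injective on $I$. Multiplication by $\sum x_i$ acts as a derivation. It produces $K_{1/2}^2+Y_1\cdot\eta$ from $e^\Delta$, and $Y_1\cdot\theta-Y_1\cdot\eta$ from $e^{\eta\cdot\theta}$. Hence

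$$g[Pa]=\Big(\sum x_i\Big)g[a],$$

and the restriction is well defined on $L/PL$.

At level one, take three bosons with polarizations $I,J,J$ and $J\neq I$. Then $g[K_{1/2}\cdot\Sigma]=2w_1w_2w_3\,\Sigma^I/(x_2+x_3)$, which is non-zero.

Now let $a$ have level $d\ge3$, and suppose that its restricted amplitudes vanish. Let $a_k$ be its part of lowest degree in the variables $K_{s>0},Y_{n>0}$, so that $g_k=a_k$. Then $a_k$ is $\sum x_i$ times an element of $L$, for the following reasons.

- For $k\ge3$ it vanishes on the hyperplane.
- For $k=1$ it involves $K_s$ with $s\ge\frac32$ or $Y_n$ with $n\geq2$.
- For $k=2$, use the pole of $g_4$ at $x_1+x_2=x_3+x_4=0$. As in Section 2.2, its coefficient is a difference of two terms. They have degrees $d$ and $2$ in $(w_1,w_2)$, so each vanishes, and $a_2=0$ on $x_1+x_2=0$.

Subtracting $P$ applied to the quotient raises the lowest degree. After finitely many steps we find $a\in PL$.

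So $g$ is injective on $I$, and $g\otimes\tilde g$ is injective on $I\otimes I$. The leading term of $H_3$ must then vanish, contrary to the assumption that the vertex is not removable. This proves the last statement of the Introduction.

## 3 Discussion

The parity assignment proposed in [4] is compatible both with supersymmetry and with non-zero energy-conserving amplitudes. Eq. (16) is an explicit example. The price is a high order: at least ten in general, and sixteen for a scalar insertion. At lower orders the odd parity of the non-removable interactions follows from supersymmetry alone, with no assumption about the limit $\mu\to0$.

The superalgebra therefore leaves infinitely many physically different cubic interactions. It singles out SV as the only one below order eight, and as the only scalar one below order fourteen. The removable terms, which matter for the holographic prescriptions of [9,10], are not fixed by our analysis.

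The two-impurity amplitudes $A^{IJ}$ studied in [4] cannot distinguish these vertices at equal energy. In that case the modes of string 3 have $z_B=-z_A$, where $A$ is a mode of string 1, so (3) gives $\kappa_B=0$. These oscillators can only be contracted with those of string 1. The amplitude is then proportional to $\langle{\rm v}|H_3\rangle$, which vanishes by (8).

Our results have three limitations. First, they concern polynomials in the $K_s$ and $Y_n$. This class contains the prefactors of [3,6,8–11], but we have not considered other insertions. Second, for $|j|\ge5$ we have not decided which of the finitely many candidates per spin with $d$ or $d'$ in $\{1,7\}$ are obstructed. Third, we have worked at first order in $g_s$. We do not claim that the new vertices extend to higher orders, or that they occur in the theory dual to $\mathcal N=4$ Yang–Mills.
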